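\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\Ds}{(-\Delta)^s}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\step}[2]{\smallskip\noindent\textsc{\underline{Step #1}: #2.}}

\title{Failure of the Modica estimate for the fractional Allen--Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the nonlocal Modica estimate, obtained in dimension one by Cabr\'e and Sol\`a-Morales and by Cabr\'e and Sire, is false in every dimension $n\ge2$ and for every $s\in[1/2,1)$, even up to a multiplicative constant. The estimate becomes true if the potential is replaced by a multiple of its square root, and this power is optimal. The gradient bound modelled on the one-dimensional profile fails as well. The counterexamples are doubly periodic solutions, which we study through the expansion of the fractional Laplacian in Fermi coordinates and the fundamental solution of $\Ds+\lambda$.
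\end{abstract}

\maketitle

\section{Introduction}

One of the basic tools in the theory of phase transitions is a pointwise gradient bound for the Allen--Cahn equation $\Delta u=W'(u)$ in $\R^n$. Here $W\ge0$ is a double-well potential with zeros at $\pm1$, such as $W(u)=\frac14(1-u^2)^2$. Our hypotheses on $W$ are listed in Section~\ref{ss:notation}. Modica \cite{Mod85} proved that every bounded entire solution satisfies
\begin{equation}\label{eq:modica}
\tfrac12|\nabla u|^2\le W(u).
\end{equation}
Equality holds for the increasing one-dimensional solution $q$, so \eqref{eq:modica} can also be written as $|\nabla u|\le q'(q^{-1}(u))$. This inequality gives the monotonicity formula for the energy \cite{Mod89} and several rigidity results \cite{CGS94}. Bounds of the same kind are behind the convergence of diffuse interfaces to minimal hypersurfaces \cite{HT00} and to mean curvature flow \cite{Ilm93}, and they enter the recent classification of stable solutions \cite{LLWWWW,OAI}.

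This paper concerns the validity of \eqref{eq:modica} for the fractional Allen--Cahn equation
\begin{equation}\label{eq:AC}
\Ds u+W'(u)=0\quad\text{in }\R^n,\qquad s\in(0,1).
\end{equation}
By a \emph{solution} we always mean a function $u\in C^2(\R^n;[-1,1])$ satisfying \eqref{eq:AC}. Let $U(x,t)$ be the Caffarelli--Silvestre extension of $u$ \cite{CaSi07}, and let $d_s>0$ be the constant for which $\Ds u=-d_s\lim_{t\to0}t^{1-2s}\partial_tU$. We set
\begin{equation}\label{eq:M}
\M[u](x):=\frac{d_s}{2}\int_0^\infty t^{1-2s}\Big(|\nabla_xU(x,t)|^2-|\partial_tU(x,t)|^2\Big)\,dt.
\end{equation}
Let $w$ be the increasing one-dimensional solution of \eqref{eq:AC}. Cabr\'e and Sol\`a-Morales \cite{CSM05}, for $s=1/2$, and Cabr\'e and Sire \cite{CS14}, for all $s$, proved that $\M[w]=W(w)$, and that the left-hand side becomes strictly smaller if the integral in \eqref{eq:M} is stopped at a finite height. This is known as the nonlocal Modica estimate. Its extension to higher dimensions would give, for every solution,
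\begin{equation}\label{eq:M1}
\M[u]\le W(u).
\end{equation}
The second way of writing \eqref{eq:modica} suggests another candidate, namely
\begin{equation}\label{eq:M2}
|\nabla u|\le w'(w^{-1}(u)).
\end{equation}
This is the only bound of the form $|\nabla u|\le\Phi(u)$ which is attained by $w$.

A nonlocal Modica estimate has been available only in dimension one, see for instance the discussion before \cite[Proposition 1.5]{FS20}. As far as we know, neither \eqref{eq:M1} nor \eqref{eq:M2} has been proved or disproved for any $n\ge2$. We show that both are false, and that no multiplicative constant can repair them.

\begin{theorem}\label{t:main}
Let $n\ge2$ and $s\in[1/2,1)$.
\begin{itemize}
\item[(i)] There exist $c>0$, solutions $u_k$ and points $x_k\in\R^n$ such that $|u_k(x_k)|\to1$ and
\[
\M[u_k](x_k)\ge c\sqrt{W(u_k(x_k))}>0 .
\]
In particular, there is no constant $C$ such that $\M[u]\le C\,W(u)$ for all solutions.
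\item[(ii)] For every $N\ge1$ there exist a solution $u$ and a point $x\in\R^n$ such that
\[
|u(x)|>w\big(N\dist(x,\{u=0\})\big).
\]
In particular, $|\nabla u|>N\,w'(w^{-1}(u))$ at some point.
\end{itemize}
All these solutions depend on two variables and are periodic in both of them.
\end{theorem}

The failure in (i) is as large as it can be, because of the following estimate.

\begin{theorem}\label{t:sqrt}
Let $n\ge1$ and $s\in(0,1)$. There is $C=C(n,s,W)$ such that every solution satisfies $\M[u]\le C\sqrt{W(u)}$ in $\R^n$.
\end{theorem}

We add a few comments on these statements.

a) For $n\ge2$ and $s\in[1/2,1)$, the two theorems say that an inequality $\M[u]\le C\,W(u)^\gamma$, with $\gamma>0$, holds for all solutions if and only if $\gamma\le1/2$.

b) The range $s\ge1/2$ is the one where a Modica estimate is most needed. For $s<1/2$, the monotonicity formula of Cabr\'e and Cinti \cite{CC14}, which uses no pointwise bound, has the scaling of the limiting nonlocal perimeter, and a compactness theory is available \cite{MSW19}. For $s\ge1/2$ the limit is the classical perimeter \cite{SV12}, and Theorem~\ref{t:main} shows that the classical starting point of such a theory is missing. Inequality \eqref{eq:M1} also fails for $s$ slightly smaller than $1/2$, see Remark~\ref{r:below}. We do not know what happens for small $s$.

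c) The bound $|u|\le w(\dist(\cdot,\{u=0\}))$ is true for the saddle-shaped solution. In the local case Cabr\'e and Terra \cite{CT09} derived it from \eqref{eq:modica}, and in the fractional case Felipe-Navarro and Sanz-Perela \cite{FS20} proved it by a maximum principle. By Theorem~\ref{t:main}(ii), it is not a property of all solutions. We make no claim about stable solutions or minimizers.

d) Inequality \eqref{eq:modica} is known to fail for local systems, see \cite{Smy15}. The mechanism here is different. It comes from the algebraic tails of the transition layers and needs at least two space variables.

\smallskip
The proof of Theorem~\ref{t:main} exploits the expansion of the fractional Laplacian in Fermi coordinates. This was introduced in \cite{CW17,CLW17}, and Chan, Freguglia and Inversi \cite[Theorem 4.1]{CFI} developed it in every dimension to approximate the Willmore functional. For $s>1/2$ and a hypersurface of size $R$ with signed distance $d$, it reads, schematically,
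\begin{equation}\label{eq:fermi}
\Ds\big[w(d)\big]=\big((-\partial_{zz})^sw\big)(d)+H\,\mathcal{K}(d)+O(R^{-2s}),
\end{equation}
where $H$ is the mean curvature and $\mathcal K$ is a positive function. The curvature term is of order $R^{-1}$ and dominates the remainder. Hence the interface of a solution has to be minimal, whatever the arrangement of the phases far away. On the other hand, at distance of order $R$ from the interface, $\M[u]$ and $1-|u|$ are exactly of the order $R^{-2s}$ of the remainder, and they do depend on that arrangement. We read this off the fundamental solution of $\Ds+\lambda$, which is the tool used in \cite[Section 3]{CFI} for the tails of $w$. We shall see that two lines crossing at a small angle violate both \eqref{eq:M1} and \eqref{eq:M2}.

It remains to find entire solutions with such an interface. For the local equation they are the four-ended solutions of \cite{dPKPW10,KLP12}. We avoid gluing, and use instead a fixed point argument in a class of periodic functions with the monotonicity of four-ended solutions \cite{Gui12}. The period is treated as an unknown and the slope of the interface is prescribed.

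In Section~\ref{s:tools} we collect the preliminary material. Section~\ref{s:decay} studies solutions near the wells and contains the proof of Theorem~\ref{t:sqrt}. In Section~\ref{s:fermi} we prove a one-sided form of \eqref{eq:fermi}, which includes the case $s=1/2$. The periodic solutions are built in Section~\ref{s:periodic}, and Theorem~\ref{t:main} is proved in Section~\ref{s:proof}. The explicit computations of $\M$ on cones are left to Section~\ref{s:appendix}.

\section{Tools}\label{s:tools}

\subsection{Notation}\label{ss:notation}
\begin{itemize}
\item The potential $W$ satisfies the following assumptions:
\begin{itemize}
\item[$(W1)$] $W\in C^3(\R)$ is even and nonnegative, and $W(1)=0$;
\item[$(W2)$] $W'<0$ in $(0,1)$;
\item[$(W3)$] $W''(0)<0<W''(1)=:\lambda_1$.
\end{itemize}
They hold for $\frac14(1-u^2)^2$ and for the Peierls--Nabarro potential $1+\cos(\pi u)$. They imply that $W(u)$ is comparable to $(1-|u|)^2$ for $u\in[-1,1]$.
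\item We write $L=\Ds$, that is, $Lu(x)=\gamma_{n,s}\,\mathrm{P.V.}\int(u(x)-u(x+h))|h|^{-n-2s}\,dh$, where $\gamma_{n,s}$ is chosen so that the symbol of $L$ is $|\xi|^{2s}$.
\item $B_R(x)$ is the open ball of centre $x$ and radius $R$.
\item The letters $c,C$ denote positive constants, which may change from line to line and never depend on the index of a sequence.
\end{itemize}

\subsection{The fractional Laplacian}\label{ss:frac}
We use the standard regularity estimates. Let $u$ be bounded, and let all H\"older exponents below be non-integer. Then
\[
\|u\|_{C^\beta}\le C\big(\|u\|_{L^\infty}+\|Lu\|_{L^\infty}\big)\ \text{ for }\beta<2s,\qquad
\|u\|_{C^{\beta+2s}}\le C\big(\|u\|_{L^\infty}+\|Lu\|_{C^\beta}\big)\ \text{ for }\beta>0
\]
in $\R^n$, see \cite[Propositions 2.8--2.9]{Sil07}. The same estimates hold in concentric balls, if $\|u\|_{L^\infty}$ is replaced by $\int|u|(1+|x|)^{-n-2s}\,dx$ plus the $L^\infty$ norm (respectively, the $C^\beta$ norm) of $u$ in the larger ball \cite[Corollaries 2.4--2.5]{RS14}. In particular, solutions are uniformly bounded in $C^{2,\beta}(\R^n)$ for some $\beta>0$.

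The extension of $u$ is $U(\cdot,t)=P(\cdot,t)*u$, where
\begin{equation}\label{eq:poisson}
P(h,t)=\frac{c_{n,s}\,t^{2s}}{(|h|^2+t^2)^{\frac{n+2s}{2}}},\qquad \int_{\R^n}P(h,t)\,dh=1,\qquad |\nabla_hP|+|\partial_tP|\le\frac{C}{t}P .
\end{equation}
The quantity $\M[u]$ is quadratic in $u$, it does not change if we add a constant to $u$, and
\[
\M[u(r\,\cdot)](x)=r^{2s}\M[u](rx).
\]
It is also defined for some discontinuous functions and for measures.

\begin{lemma}\label{l:cont}
Let $f_j$ be measures in $\R^2$ which vanish in a fixed ball centred at $x$ and satisfy $|f_j|(B_R(x))\le CR^2$ for all $R\ge1$. If $f_j\to f$ weakly and $x_j\to x$, then $\M[f_j](x_j)\to\M[f](x)$.
\end{lemma}

\begin{proof}
By \eqref{eq:poisson}, the first derivatives of the extension of $f_j$ at $(x_j,t)$ converge for each $t>0$, and they are bounded by $C\min\{t^{2s-1},t^{-1}\}$. The claim follows by dominated convergence.
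\end{proof}

\subsection{The one-dimensional optimal profile}
By \cite[Theorems 2.4 and 2.7]{CS15}, in dimension one there is a unique increasing solution $w$ with $w(0)=0$ and $w(\pm\infty)=\pm1$. It is odd, and $w'(z)$ is comparable to $(1+|z|)^{-1-2s}$. Hence
\begin{equation}\label{eq:wtail}
c\,z^{-2s}\le1-w(z)\le C\,z^{-2s}\qquad\text{for }z\ge1 .
\end{equation}

\subsection{The fundamental solution}
The heat kernel $p_t(x)$ of $L$ is comparable to $\min\{t^{-n/2s},\,t|x|^{-n-2s}\}$, see \cite{BG60}. For $\mu>0$, the fundamental solution of $L+\mu$ is $G_\mu=\int_0^\infty e^{-\mu t}p_t\,dt$. Its $j$-fold convolution is $G_\mu^{*j}=\frac1{(j-1)!}\int_0^\infty t^{j-1}e^{-\mu t}p_t\,dt$. Therefore $\int G_\mu=1/\mu$, and
\begin{equation}\label{eq:G}
\frac{c}{(1+|x|)^{n+2s}}\le G_\mu(x)\le\frac{C}{|x|^{n+2s}},\qquad G_\mu^{*j}(x)\le\frac{C}{(1+|x|)^{n+2s}}\quad\text{if }j>\frac n{2s}.
\end{equation}
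By Bochner's subordination formula, $G_\mu$ is an average of classical heat kernels with respect to a finite positive measure on the time axis $(0,\infty)$.

We fix $\lambda:=1+\max_{[-1,1]}|W''|$, and we set
\[
G:=G_\lambda,\qquad S(u):=\lambda u-W'(u),\qquad Tu:=G*S(u).
\]
The function $S$ is odd, $S(1)=\lambda$, and $1\le S'\le2\lambda$ in $[-1,1]$. Thus $T$ sends functions with values in $[-1,1]$ to an equicontinuous family of such functions. The solutions of \eqref{eq:AC} are exactly the fixed points of $T$.

\section{On the decay of solutions near the wells}\label{s:decay}

We begin with a Harnack inequality. It shows in particular that nonconstant solutions satisfy $|u|<1$.

\begin{lemma}\label{l:harnack}
Let $u$ be a solution and let $\psi=1-u$. For all $x\in\R^n$ and $t>0$,
\[
\int_{\R^n}\frac{\psi(x+h)}{(1+|h|)^{n+2s}}\,dh+\|\psi\|_{C^{1,s}(B_1(x))}+t^{1-2s}|\partial_tU(x,t)|\le C\psi(x).
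\]
\end{lemma}

\begin{proof}
Call $\mathcal T(x)$ the integral on the left. Since $\psi=G*(S(1)-S(u))$, we have
\[
G*\psi\le\psi\le2\lambda\,G*\psi .
\]
By \eqref{eq:G}, the first inequality gives $\mathcal T\le C\psi$. The second one, iterated $j>n/2s$ times, gives $\psi\le C\mathcal T$. The values of $\mathcal T$ at points at bounded distance are comparable, so $\psi\le C_R\psi(x)$ in $B_R(x)$. Moreover,
\begin{equation}\label{eq:psi}
L\psi+\mathfrak a\,\psi=0,\qquad \mathfrak a:=\int_0^1W''(1-\sigma\psi)\,d\sigma,
\end{equation}
and $\mathfrak a$ is uniformly bounded and Lipschitz. Finitely many applications of the interior estimates of Section~\ref{ss:frac} give the $C^{1,s}$ bound.

Finally, $\partial_tP$ is even in $h$, has zero integral, and satisfies $t^{1-2s}|\partial_tP|\le C|h|^{-n-2s}$. Hence
\[
t^{1-2s}|\partial_tU(x,t)|\le C\int_{\R^n}\frac{|\psi(x+h)+\psi(x-h)-2\psi(x)|}{|h|^{n+2s}}\,dh\le C\psi(x),
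\]
where we used the first two bounds and $1+s>2s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sqrt}]
Up to changing the sign of $u$, we have $u(x)\ge0$, so that $\psi(x)\le C\sqrt{W(u(x))}$. For $t\le1$, Lemma~\ref{l:harnack} gives
\[
|\nabla_xU(x,t)|\le C\big(P(\cdot,t)*\psi\big)(x)\le C\psi(x).
\]
For $t\ge1$ we have $P(h,t)\le Ct^{2s}(1+|h|)^{-n-2s}$. Thus \eqref{eq:poisson} and Lemma~\ref{l:harnack} give $|\nabla_xU(x,t)|\le Ct^{-1}\min\{1,t^{2s}\psi(x)\}$. Dropping the negative term in \eqref{eq:M}, we obtain
\[
\M[u](x)\le C\psi(x)^2+C\int_1^\infty t^{-1-2s}\min\{1,t^{4s}\psi(x)^2\}\,dt\le C\psi(x).\qedhere
\]
\end{proof}

The next lemma is a standard Liouville property, due to the instability of the constant $0$.

\begin{lemma}\label{l:kpp}
If $v\colon\R^n\to[0,1]$ is continuous and $v\ge Tv$, then $v\equiv0$ or $v\equiv1$.
\end{lemma}

\begin{proof}
Suppose that $v\not\equiv0$. Then $v\ge Tv>0$ everywhere. By $(W3)$, there are $\mu>\lambda$ and $\e_0>0$ such that $S(\sigma)\ge\mu\sigma$ for $\sigma\in[0,\e_0]$. Let $\phi$ be the principal eigenfunction of the compact positive operator $\phi\mapsto G*(\phi\mathbf 1_{B_R})$ on $\overline{B_R}$. It is continuous and positive, and we take $\max\phi=1$. Its eigenvalue $\nu$ is at least the mean of $G*\mathbf 1_{B_R}$ over $B_R$, which tends to $1/\lambda$. We fix $R$ so that $\mu\nu>1$.

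Given $x_0$, let $\e>0$ be the minimum of $v(x_0+\cdot)/\phi$ on $\overline{B_R}$. If $\e\le\e_0$, then $v(x_0+\cdot)\ge\mu\nu\e\phi$ on $\overline{B_R}$, against the definition of $\e$. Hence $\e>\e_0$ for every $x_0$, and $m:=\inf v>0$. Now $m\ge S(m)/\lambda$, that is, $W'(m)\ge0$. By $(W2)$, $m=1$.
\end{proof}

From now on we work in the plane. In the rest of this section and in the next one, $u_k$ is a sequence of solutions in $\R^2$, $r_k\to\infty$, and
\begin{equation}\label{eq:Omega}
v_k(x):=u_k(r_kx),\qquad \Omega:=\{x: v_k\to1\text{ uniformly in a neighbourhood of }x\}.
\end{equation}
The statements about the phase $-1$ are obtained by changing the sign of $u_k$.

\begin{proposition}\label{p:tail}
The following properties hold.
\begin{itemize}
\item[(i)] Let $\mathcal U$ be open and connected. Assume that on each compact subset of $\mathcal U$ we have $v_k\ge0$ for large $k$, and that $\liminf v_k>0$ at some point of $\mathcal U$. Then $\mathcal U\subset\Omega$.
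\item[(ii)] If $K\subset\Omega$ is compact, then $1-v_k\le C_Kr_k^{-2s}$ on $K$.
\item[(iii)] Assume that $v_k\to\chi$ almost everywhere, where $|\chi|=1$. Then, for every $x\in\Omega$,
\begin{gather}
\limsup_{k\to\infty}r_k^{2s}\big(1-v_k(x)\big)\le C_*\int_{\{\chi=-1\}}\frac{dy}{|x-y|^{2+2s}},\label{eq:tail}\\
\liminf_{k\to\infty}r_k^{2s}\M[u_k](r_kx)\ge\M[\chi](x),\label{eq:Mlim}
\end{gather}
where $C_*$ depends only on $s$ and $W$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $K\subset\mathcal U$ be compact and connected, and let $\e\in(0,1/2)$. For large $k$, the function $v_k$ takes no value in $[\e,1-\e]$ on $K$. Otherwise, translates of $u_k$ would converge along a subsequence to a nonnegative solution different from $0$ and $1$, which Lemma~\ref{l:kpp} forbids. If $K$ contains the given point and $\e$ is small, connectedness gives $v_k>1-\e$ on $K$.

(ii) Let $\overline{B_{2\delta}(x)}\subset\Omega$ and $\psi_k=1-u_k$. For large $k$, the coefficient $\mathfrak a$ in \eqref{eq:psi} is at least $\lambda_1/2$ in $r_kB_{2\delta}(x)$. Take a smooth $\phi\ge0$ with $\phi=0$ in $B_\delta(x)$ and $\phi=2$ outside $B_{2\delta}(x)$. Since $|L[\phi(\cdot/r_k)]|\le Cr_k^{-2s}$, the function $C'r_k^{-2s}+\phi(\cdot/r_k)$ is a supersolution of \eqref{eq:psi} in that ball if $C'$ is large. It lies above $\psi_k$ outside the ball. By the maximum principle, $1-v_k\le C'r_k^{-2s}$ in $B_\delta(x)$.

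(iii) We have $\psi_k=G_{\lambda_1}*(\lambda_1\psi_k+W'(u_k))$ and $|\lambda_1\psi_k+W'(u_k)|\le C\psi_k^2$. By (ii) and \eqref{eq:G},
\[
1-v_k(x)\le C_\delta r_k^{-4s}+Cr_k^{-2s}\int_{|y-x|>\delta}\frac{(1-v_k(y))^2}{|x-y|^{2+2s}}\,dy,
\]
and \eqref{eq:tail} follows by dominated convergence.

Let $V_k$ be the extension of $v_k$. For each $t>0$, its first derivatives at $(x,t)$ converge to those of the extension of $\chi$. By scaling, Lemma~\ref{l:harnack} and (ii),
\[
t^{1-2s}|\partial_tV_k(x,t)|\le Cr_k^{2s}(1-v_k(x))\le C .
\]
By \eqref{eq:poisson} we also have $|\partial_tV_k|\le C/t$. Hence the negative term in $\M[v_k](x)=r_k^{2s}\M[u_k](r_kx)$ converges by dominated convergence. Fatou's lemma for the positive term gives \eqref{eq:Mlim}.
\end{proof}

\section{Expansion of the fractional Laplacian around a circle}\label{s:fermi}

We need \eqref{eq:fermi} only for circles, and only as an inequality. As in \cite{IS09}, we compare $w(d)$ with its planar approximation. For a circle the difference has a sign, and this allows us to treat $s=1/2$ too. We set
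\[
\Lambda(r):=\int_1^ry^{-2s}\,dy .
\]
The assumption $s\ge1/2$ is used through the fact that $\Lambda(r)/r\to0$ and $r^{2s}\Lambda(r)/r\to\infty$ as $r\to\infty$.

\begin{proposition}\label{p:fermi}
Let $s\in[1/2,1)$, $R>0$ and $d(X)=|X|-R$. For every $X\in\R^2\setminus\{0\}$,
\[
L\big[w(d)\big](X)+W'\big(w(d(X))\big)=-\mathcal E(X),\qquad\text{with }\mathcal E(X)\ge0 .
\]
Moreover, for every $D>0$ there are $c_D,C_D>0$, independent of $R$, such that
\[
\mathcal E(X)\ge c_D\frac{\Lambda(|X|)}{|X|}\qquad\text{if }|d(X)|\le D\text{ and }|X|\ge C_D .
\]
\end{proposition}

\begin{proof}
Write $h=(y,z)$, where $z$ is the component of $h$ along $X/|X|$, and let $d_0=d(X)$. The function $h\mapsto w(d_0+z)$ solves \eqref{eq:AC} in the plane. Subtracting its equation, we obtain
\[
\mathcal E(X)=\gamma_{2,s}\int_{\R^2}\frac{w(d(X+h))-w(d_0+z)}{|h|^{2+2s}}\,dh .
\]
The integrand is nonnegative, because $d(X+h)\ge d_0+z$ and $w$ is increasing. For $|h|\le|X|/2$ we have, more precisely,
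\[
d(X+h)-d_0-z=\frac{y^2}{|X+h|+|X|+z}\ge\frac{y^2}{3|X|}=:\sigma(y).
\]
We keep only the region $Y\le|y|\le|X|/4$, $|z|\le|y|$. There $|h|^2\le2y^2$ and $\sigma(y)\le|y|/12$. If $|d_0|\le D$ and $Y=Y(D)$ is large, then
\[
\int_{-|y|}^{|y|}\big(w(d_0+z+\sigma(y))-w(d_0+z)\big)\,dz=\int_0^{\sigma(y)}\big(w(d_0+|y|+\tau)-w(d_0-|y|+\tau)\big)\,d\tau\ge\sigma(y).
\]
Therefore $\mathcal E(X)\ge c|X|^{-1}\int_Y^{|X|/4}y^{-2s}\,dy$, and the claim follows.
\end{proof}

As a consequence, the complement of the set $\Omega$ in \eqref{eq:Omega} has no strictly convex points. The proof is a sliding argument. A similar viscosity property was proved in the extended space by Savin \cite{Sav18}, for $s>1/2$.

\begin{proposition}\label{p:barrier}
Let $s\in[1/2,1)$. Let $B$ be an open disc and let $q\in\partial B$. If
\[
\overline{B_\delta(q)}\setminus\big(B\cup\{q\}\big)\subset\Omega
\]
for some $\delta>0$, then $q\in\Omega$.
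\end{proposition}

\begin{proof}
We may assume that $B=B_\rho(0)$ and $\delta<\rho/4$. We write $r=r_k$, $u=u_k$, $v=v_k$, and we take $k$ large. Let $\mathcal A=\overline{B_\delta(q)}\setminus B_{\delta/2}(q)$. Since $\Omega$ is open, there is $\e\in(0,\delta)$ such that $\mathcal A\cap\{|x|\ge\rho-2\e\}\subset\Omega$. For $\tau\in[-\e,2\delta]$ we define
\[
\phi_\tau(x):=w\big(r(|x|-\rho-\tau)\big)-\eta,\qquad \eta:=\eta_0\frac{\Lambda(r)}{r},
\]
where $\eta_0>0$ is a small constant chosen below. Note that $\eta\to0$ and $r^{2s}\eta\to\infty$.

\step{1}{The comparison on the annulus} We claim that $v>\phi_\tau$ on $\mathcal A$ for every $\tau$. If $|x|\ge\rho-2\e$, then Proposition~\ref{p:tail}(ii) gives $v\ge1-Cr^{-2s}>1-\eta>\phi_\tau$. If $|x|<\rho-2\e$, then $\phi_\tau\le w(-\e r)-\eta<-1$ by \eqref{eq:wtail}. For the same reason, $\phi_{2\delta}<-1$ in the whole of $\overline{B_\delta(q)}$.

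\step{2}{There is no contact point} Suppose that $v>\phi_{-\e}$ fails somewhere in $\overline{B_\delta(q)}$. Decreasing $\tau$ from $2\delta$, we find $\tau\ge-\e$ and $x_0\in B_{\delta/2}(q)$ such that $v\ge\phi_\tau$ in $\overline{B_\delta(q)}$, with equality at $x_0$.

Let $X=rx_0$, $R=r(\rho+\tau)$ and $d_0=d(X)$. The function $u-w(d)+\eta$ vanishes at $X$, is nonnegative in $B_{\delta r/2}(X)$, and is at least $-2$ everywhere. Hence its fractional Laplacian at $X$ is at most $Cr^{-2s}$. By \eqref{eq:AC} and Proposition~\ref{p:fermi}, this means that
\begin{equation}\label{eq:contact}
\mathcal E(X)+W'(w(d_0))-W'(w(d_0)-\eta)\le Cr^{-2s}.
\end{equation}
By $(W3)$, we can fix $D$ so that the difference of the last two terms on the left is at least $\lambda_1\eta/2$ when $|d_0|\ge D$. If instead $|d_0|\le D$, the left-hand side is at least $c\Lambda(r)/r-C\eta$, because $|X|$ is comparable to $r$. This is at least $\eta$ if $\eta_0$ is small. In both cases \eqref{eq:contact} contradicts $r^{2s}\eta\to\infty$.

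Therefore $v>\phi_{-\e}$ in $\overline{B_\delta(q)}$. Since $\phi_{-\e}\to1$ uniformly in $B_{\e/2}(q)$, we conclude that $q\in\Omega$.
\end{proof}

\section{On the existence of periodic solutions}\label{s:periodic}

In this section $s\in[1/2,1)$ and $\theta\in(0,1)$ are fixed. For $a,b\ge1$, let $Q(a,b)=(-a,a)\times(-b,b)$. We denote by $\C(a,b)$ the convex set of continuous functions $u\colon\R^2\to[-1,1]$ such that:
\begin{itemize}
\item $u(-x)=-u(x)$;
\item $u$ is even with respect to each of the lines $x_1=\pm a$ and $x_2=\pm b$;
\item in $Q(a,b)$, $u$ is nondecreasing in $x_1$ and in $x_2$.
\end{itemize}
These functions have periods $4a$ and $4b$. The classical heat semigroup acts separately on the two variables, and on an interval with Neumann conditions it preserves monotonicity. Since $S$ is odd and increasing, subordination shows that $T$ maps $\C(a,b)$ into itself.

We prescribe the slope of the interface through the condition
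\begin{equation}\label{eq:norm}
u(p)=\tfrac12,\qquad\text{where}\quad p:=(-r,\theta r),\quad r:=\tfrac12\min\{a,b/\theta\}.
\end{equation}
A function of $\C(a,b)$ which is independent of $x_2$ has $u(p)\le0$, so it cannot satisfy \eqref{eq:norm}.

\begin{proposition}\label{p:exist}
For every large $k\in\mathbb N$ there exist $a,b\ge k$ and a solution $u\in\C(a,b)$ satisfying \eqref{eq:norm}.
\end{proposition}

In the proof we use the auxiliary problems
\begin{equation}\label{eq:aux}
u=\kappa\,Tu+(1-\kappa)\varphi_i,\qquad u\in\C(a,b),\quad\kappa\in[0,1],
\end{equation}
where $i\in\{1,2\}$ and
\[
\varphi_1(x):=\sin\frac{\pi x_1}{2a},\qquad \varphi_2(x):=\tanh\Big(\frac{2b}{\pi}\sin\frac{\pi x_2}{2b}\Big).
\]
Both functions belong to $\C(a,b)$, and their derivatives of each order are bounded independently of $a$ and $b$. By Section~\ref{ss:frac}, the solutions of \eqref{eq:aux} are uniformly bounded in $C^{2,\beta}$.

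The next lemma describes them on long rectangles. Its proof adapts to integral equations the usual argument for one-dimensional symmetry in the plane, see \cite{BCN97}.

\begin{lemma}\label{l:long}
Let $a$ be fixed and $b_j\to\infty$. Let $u_j\in\C(a,b_j)$ solve \eqref{eq:aux} with $i=2$, and assume that $\partial_2u_j\not\equiv0$. Then $\partial_2u_j>0$ in $Q(a,b_j)$, and every locally uniform limit of $u_j$ is independent of $x_1$. The same holds with the roles of the two variables exchanged.
\end{lemma}

\begin{proof}
We work on the cylinder $Z=(\R/4a\mathbb Z)\times\R$, and we still denote by $G$ the periodized kernel. In double integrals, a bar denotes evaluation at the second variable $\bar x$. Up to a subsequence, $\kappa_j\to\kappa$ and $u_j\to u$ in $C^2_{\rm loc}$. We set $V_j=S'(u_j)$ and $V=S'(u)$.

\step{1}{A stability inequality} The function $h=\partial_2u_j$ is nonnegative in $Z_j=\{|x_2|<b_j\}$, and $V_jh$ is odd with respect to the lines $x_2=\pm b_j$. On functions with this symmetry, the heat semigroup in $x_2$ acts as the Dirichlet semigroup of $(-b_j,b_j)$. By subordination, differentiating \eqref{eq:aux} gives
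\[
h(x)=\kappa_j\int_{Z_j}G_j(x,\bar x)\,\bar V_j\bar h\,d\bar x+(1-\kappa_j)\partial_2\varphi_2(x)\qquad\text{in }Z_j .
\]
Here $G_j$ is symmetric, $0<G_j\le G$, and $G_j\to G$ pointwise. In particular, $h>0$ in $Z_j$.

Let $\xi$ be bounded and compactly supported. Using $2\xi\bar\xi\le h\bar h(\xi^2/h^2+\bar\xi^2/\bar h^2)$ and $\partial_2\varphi_2\ge0$, we get $\kappa_j\iint G_jV_j\xi\,\bar V_j\bar\xi\le\int V_j\xi^2$ for large $j$. In the limit,
\begin{equation}\label{eq:stab}
\kappa\iint_{Z\times Z}G(x-\bar x)\,V\xi\,\bar V\bar\xi\le\int_ZV\xi^2 .
\end{equation}

\step{2}{Conclusion} Let $g=\partial_1u$ and $m=Vg$, so that $g=\kappa\,G*m$. We may assume that $\kappa>0$. We take $\xi=\eta(x_2)|g|$ in \eqref{eq:stab}, with $\eta\ge0$ Lipschitz and compactly supported. The right-hand side equals $\frac\kappa2\iint G(\eta^2+\bar\eta^2)m\bar m$. Therefore
\[
\iint G\,\eta\bar\eta\,\big(|m||\bar m|-m\bar m\big)\le\frac12\iint G\,(\eta-\bar\eta)^2m\bar m\le C\iint_{\R\times\R}\frac{|\eta(y)-\eta(\bar y)|^2}{|y-\bar y|^{1+2s}}\,dy\,d\bar y,
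\]
where we used \eqref{eq:G} and the boundedness of $m$. Since $s\ge1/2$, we can let $\eta\to1$ locally uniformly in such a way that the last integral tends to zero. A logarithmic cutoff does this. Hence $m$, and thus $g$, does not change sign. As $g$ has zero mean in $x_1$, it vanishes identically.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:exist}]
\step{1}{Choice of $k$} If $k$ is large, then $\tanh(\theta k/\pi)>1/2$, and the following two statements hold.
\begin{itemize}
\item[(A)] No solution $u$ satisfies both $u(x)=1/2$ and $u\ge0$ in $B_{k/2}(x)$.
\item[(B)] There are no $\kappa\in[0,1]$ and $v\colon\R^2\to[-1,1]$ such that $v=\kappa Tv+(1-\kappa)\tanh x_2$, $v\ge0$ in $\{x_2\ge0\}$, and $v(0,\theta k/2)=1/2$.
\end{itemize}
Indeed, suppose that one of them fails for arbitrarily large $k$. After translating, we find in the limit $v\ge0$ with $v(0)=1/2$ and $v=\kappa Tv+1-\kappa\ge Tv$. This contradicts Lemma~\ref{l:kpp}.

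\step{2}{Choice of $b$} We claim that, for $a=k$ and $b$ large, no solution of \eqref{eq:aux} with $i=2$ satisfies \eqref{eq:norm}. Otherwise, we take such solutions $u_j$ with $b_j\to\infty$. Then $p=(-k/2,\theta k/2)$, and $\partial_2u_j\not\equiv0$ by \eqref{eq:norm}. By Lemma~\ref{l:long}, a subsequence converges to an odd nondecreasing function of $x_2$. This function contradicts (B). We fix $b\ge k$ with the claimed property.

\step{3}{Choice of the largest width} We claim that, for this $b$ and $a$ large, no solution of \eqref{eq:aux} with $i=1$ satisfies \eqref{eq:norm}. Otherwise, we take such solutions $u_j$ with $a_j\to\infty$. Now $p=(-b/(2\theta),b/2)$.

If $\partial_1u_j\equiv0$, then \eqref{eq:aux} forces $\kappa_j=1$. So $u_j$ solves \eqref{eq:AC} and is nonnegative for $0\le x_2\le2b$, against (A). Hence $\partial_1u_j\not\equiv0$. By Lemma~\ref{l:long}, a subsequence converges to an odd nondecreasing function of $x_1$. This function is nonpositive at $p$, a contradiction. We fix $A>k$ such that the claimed property holds for $a=A$.

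\step{4}{The fixed point} For $\tau\in[0,3]$, we define a width $a(\tau)$ and a map $\Phi_\tau$ from $\C(a(\tau),b)$ into itself by
\[
\begin{array}{lll}
a(\tau)=k, & \Phi_\tau u=\tau\,Tu+(1-\tau)\varphi_2, & \tau\in[0,1],\\[0.5ex]
a(\tau)=k+(\tau-1)(A-k),\quad & \Phi_\tau u=Tu, & \tau\in[1,2],\\[0.5ex]
a(\tau)=A, & \Phi_\tau u=(3-\tau)Tu+(\tau-2)\varphi_1,\quad & \tau\in[2,3].
\end{array}
\]
Let $p(\tau)$ be the corresponding point in \eqref{eq:norm}, and let $\Pi$ be the projection of $\R$ onto $[0,3]$. Rescaling $x_1$, we identify each $\C(a,b)$ with $\C(1,b)$. The map
\[
(u,\tau)\mapsto\Big(\Phi_\tau u,\ \Pi\big(\tau+u(p(\tau))-\tfrac12\big)\Big)
\]
is then continuous and compact from $\C(1,b)\times[0,3]$ into itself, with respect to the uniform norm. By Schauder's theorem it has a fixed point $(u,\tau)$.

If $\tau=0$, then $u=\varphi_2$ and $u(p)\le1/2$. This is impossible, since $\varphi_2(p)\ge\tanh(\theta k/\pi)$. If $\tau=3$, then $u=\varphi_1$ and $u(p)\ge1/2$. This is impossible too, since $\varphi_1(p)<0$. Hence $\tau\in(0,3)$, and therefore $u(p)=1/2$. By Steps 2 and 3, $\tau\in(1,2)$, so that $u=Tu$.
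\end{proof}

We now identify the blow-down of these solutions.

\begin{proposition}\label{p:limit}
Let $u_k\in\C(a_k,b_k)$ be solutions satisfying \eqref{eq:norm}, with $a_k,b_k\to\infty$. Let $r_k$ be as in \eqref{eq:norm} and $v_k=u_k(r_k\,\cdot)$. Up to a subsequence, $a_k/r_k\to\alpha$ and $b_k/r_k\to\beta$, where $\alpha,\beta\in(0,\infty]$ and $\min\{\alpha,\beta/\theta\}=2$. Moreover,
\[
v_k\to\pm1\quad\text{locally uniformly in}\quad Q^\pm:=\{x\in Q:\ \pm(x_2+\theta x_1)>0\},
\]
where $Q:=(-\alpha,\alpha)\times(-\beta,\beta)$.
\end{proposition}

\begin{proof}
Let $Q_k=r_k^{-1}Q(a_k,b_k)$. As in Lemma~\ref{l:long}, $\partial_2v_k>0$ in $Q_k$. The set $\big(\{v_k>0\}\cap Q_k\big)+(0,\infty)^2$ is the open epigraph of a $1$-Lipschitz function in the direction $(1,1)$. Its boundary $\Gamma_k$ contains the origin, and $\Gamma_k\cap Q_k=\{v_k=0\}\cap Q_k$.

Up to a subsequence, $\Gamma_k$ converges locally uniformly to a $1$-Lipschitz graph $\Gamma$. Both coordinates are monotone along $\Gamma$. Hence $\Gamma\cap Q$ is the graph of a function $f$ on an open interval, and $f$ is odd. Every point of $\Gamma\cap Q$ is a limit of zeros of $v_k$, so it does not belong to $\Omega$.

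Let $\mathcal U$ be the part of $Q$ strictly above $\Gamma$. It is connected, because any two of its points can be joined through their coordinatewise maximum. It contains $(-1+\e,\theta+\e)$ for small $\e>0$, and $v_k\ge1/2$ at this point. By Proposition~\ref{p:tail}(i), $\mathcal U\subset\Omega$. By oddness, $v_k\to-1$ locally uniformly in the part of $Q$ below $\Gamma$. Since $v_k(-1,\theta)=1/2$, we have $(-1,\theta)\in\Gamma$.

Suppose that $f$ is not convex. Then a strictly concave parabola touches its graph from above at a point $q\in\Gamma\cap Q$. Let $B$ be a large disc which is tangent to the parabola at $q$ and lies below the common tangent line. For small $\delta$, the set $\overline{B_\delta(q)}\setminus(B\cup\{q\})$ lies strictly above the parabola, hence in $\mathcal U\subset\Omega$. Proposition~\ref{p:barrier} gives $q\in\Omega$, a contradiction.

Thus $f$ is convex and odd, hence linear. So $\Gamma\cap Q$ lies on the line through the origin and $(-1,\theta)$.
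\end{proof}

\section{Proof of the main result}\label{s:proof}

We first explain, heuristically, why a small angle is the right choice. Consider a thin strip of one phase inside the other, with slowly varying thickness $f(x_1)$. At distance $z\gg f$ from the strip we have $1-|u|\simeq fz^{-1-2s}$. This is much smaller than $1-w(z)\simeq z^{-2s}$, against \eqref{eq:M2}. If $f$ is constant, the two terms in \eqref{eq:M} cancel exactly. If $f$ is affine they still cancel, except for the square of the derivative along the strip, which contributes $+c|f'|^2z^{-2s}$. As $W(u)\lesssim z^{-4s}$, this goes against \eqref{eq:M1}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
It is enough to take $n=2$. Indeed, adding dummy variables does not affect the equation, the value of $\M$, or the distance from the zero set.

\step{1}{The limit configuration} Let $\theta\in(0,\theta_0]$, where $\theta_0\le1/2$ is given by Lemma~\ref{l:cross}. Let $u_k$ be given by Proposition~\ref{p:exist}. We use the notation of Proposition~\ref{p:limit}. By symmetry, $v_k\to\chi$ almost everywhere in $\R^2$, where $\chi$ is the extension of $\sgn(x_2+\theta x_1)$ from $Q$ by even reflections across the sides of $Q$.

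The line $x_2+\theta x_1=0$ meets $\partial Q$ at $q=(-2,2\theta)$, and $q$ is a limit of zeros of $v_k$. For $y$ in a neighbourhood of the origin we have $\chi(q+y)=\chi_0(y)$, where $\chi_0$ is one of the following functions:
\begin{itemize}
\item[(a)] if $\alpha=2$ and $\beta=2\theta$, then $\chi_0=1$ in the double cone $\{|y_2|<\theta|y_1|\}$, and $\chi_0=-1$ outside;
\item[(b)] if $\alpha>2$, then $\chi_0=1$ in the convex cone $\{|y_2|<\theta y_1\}$, and $\chi_0=-1$ outside;
\item[(c)] if $\beta>2\theta$, then $\chi_0=-1$ in the convex cone $\{y_2<-\theta|y_1|\}$, and $\chi_0=1$ outside.
\end{itemize}
We expect that only (a) occurs. We do not need this, since the argument covers all three cases.

\step{2}{Proof of \textup{(i)}} By Lemma~\ref{l:cross} in case (a), and by Lemma~\ref{l:wedge} in cases (b) and (c), there is a point $y$ outside the closed cone such that $\M[\chi_0](y)>0$. By Lemma~\ref{l:cont}, this remains true if we move $y$ slightly off the coordinate axes. Using the symmetries of $\chi_0$, we can then assume that $q+\e y\in Q^+\cup Q^-$ for all small $\e>0$. By scaling and Lemma~\ref{l:cont} again,
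\[
\e^{2s}\M[\chi](q+\e y)=\M[\chi(q+\e\,\cdot)](y)\to\M[\chi_0](y)>0\qquad\text{as }\e\to0 .
\]
Hence we can fix $x\in Q^+\cup Q^-$ with $\M[\chi](x)>0$. Let $x_k=r_kx$. By Proposition~\ref{p:tail}, applied to $u_k$ or to $-u_k$, for large $k$ we have
\[
\M[u_k](x_k)\ge c\,r_k^{-2s},\qquad 0<1-|u_k(x_k)|\le C\,r_k^{-2s}.
\]
Since $\sqrt{W(u)}$ is comparable to $1-|u|$, this proves (i).

\step{3}{Proof of \textup{(ii)}} Suppose that, for some $N\ge1$, all the solutions built above satisfy
\begin{equation}\label{eq:absurd}
|u|\le w\big(N\dist(\cdot,\{u=0\})\big).
\end{equation}
Let $x\in Q^+\cup Q^-$, and let $\bar x$ be a limit of zeros of a subsequence of $v_k$. By \eqref{eq:absurd}, \eqref{eq:wtail} and \eqref{eq:tail},
\begin{equation}\label{eq:necessary}
\frac{1}{N^{2s}|x-\bar x|^{2s}}\le C_0\int_{\{\chi\ne\chi(x)\}}\frac{dy}{|x-y|^{2+2s}},
\end{equation}
where $C_0$ depends only on $s$ and $W$.

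In cases (a) and (b), we take $\bar x=q$ and $x=q+\e(1,-1)\in Q^-$. Near $q$, the set $\{\chi=1\}$ is contained in $q+\{|y_2|<\theta|y_1|\}$. Thus the integral in \eqref{eq:necessary} is at most $C\theta\e^{-2s}+O(1)$ as $\e\to0$, with $C$ depending only on $s$. It follows that $N^{-2s}\le C\theta$. This is false if $\theta$ is small enough, depending on $N$.

In case (c), let $\rho>0$ be small, and consider the open segment $I=\{q+(0,\sigma):0<\sigma<\rho\}\subset\partial Q$. Near each point of $I$ we have $\chi=1$ almost everywhere. If some $\bar x\in I$ were a limit of zeros of a subsequence, the choice $x=\bar x+(\e,0)\in Q^+$ would contradict \eqref{eq:necessary} as $\e\to0$. Therefore each point of $I$ is the centre of a disc in which $v_k$ does not vanish for large $k$. Since this disc meets $Q^+$, we have $v_k>0$ there.

It follows that Proposition~\ref{p:tail}(i) applies to
\[
\mathcal U=B_\rho(q)\setminus\big(q+\{y_2\le-\theta|y_1|\}\big),
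\]
which is covered by $Q^+$, its mirror image and $I$. So $\mathcal U\subset\Omega$. Near $q$, the complement of $\mathcal U$ is contained in $B\cup\{q\}$, where $B=B_1(q-(0,1))$. Proposition~\ref{p:barrier} gives $q\in\Omega$. This is impossible, because $q$ is a limit of zeros.

Hence \eqref{eq:absurd} fails for one of our solutions. Finally, if $|\nabla u|\le Nw'(w^{-1}(u))$ everywhere, then $w^{-1}(u)$ is $N$-Lipschitz and \eqref{eq:absurd} holds. This gives the last assertion of (ii).
\end{proof}

\begin{remark}\label{r:below}
There is $s_0<1/2$ such that \eqref{eq:M1} fails also for $s\in(s_0,1/2)$. Indeed, Step 2 above applies to any sequence as in Proposition~\ref{p:limit}. Hence, for $s=1/2$ and $k$ large, every solution in $\C(a,b)$ with $a,b\ge k$ which satisfies \eqref{eq:norm} violates \eqref{eq:M1} at some point. Fix such a $k$, and fix $b$ and $A$ as in the proof of Proposition~\ref{p:exist} for $s=1/2$.

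For every $s$, Schauder's theorem gives, as in that proof, a fixed point $(u_s,\tau_s)$ with $u_s(p)=1/2$. Along any sequence $s\uparrow1/2$, a subsequence converges in $C^2$ to a fixed point for $s=1/2$, and the limit has $\tau\in(1,2)$. So $u_s$ eventually solves \eqref{eq:AC}. The uniform $C^2$ bound gives $|\nabla_xU|\le C\min\{1,t^{-1}\}$ and $|\partial_tU|\le C\min\{t^{2s-1},t^{-1}\}$. Thus $\M[u_s]$ converges pointwise, and the strict violation persists.
\end{remark}

\section{Appendix: The computations on cones}\label{s:appendix}

Here $n=2$. We prove the two lemmas used in Step 2 of the proof of Theorem~\ref{t:main}.

\begin{lemma}\label{l:wedge}
Let $\mathcal V$ be the cone with vertex $0$, axis $-e$ and half-opening $\omega\in(0,\pi/2)$, where $|e|=1$. Then $\M[\mathbf 1_{\mathcal V}](e)>0$.
\end{lemma}

\begin{proof}
The extension $U$ of $\mathbf 1_{\mathcal V}$ is homogeneous of degree zero and symmetric with respect to the axis. Hence, at the point $(e,t)$, we have $|\nabla_xU|=|\partial_eU|$ and $t\,\partial_tU=-\partial_eU$. By the divergence theorem,
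\[
|\partial_eU(e,t)|=2c_{2,s}\sin\omega\int_0^\infty\frac{t^{2s}\,d\rho}{(\rho^2+2\rho\cos\omega+1+t^2)^{1+s}}
=\frac{2c_{2,s}\sin\omega\;t^{2s}}{(1+t^2)^{\frac12+s}}\,I(t),
\]
where
\[
I(t):=\int_0^\infty\Big(\xi^2+\frac{2\xi\cos\omega}{\sqrt{1+t^2}}+1\Big)^{-1-s}d\xi .
\]
The function $I$ is positive and strictly increasing, because $\cos\omega>0$. Changing $t$ into $1/t$ on $(0,1)$, we obtain, for some $c>0$,
\[
\M[\mathbf 1_{\mathcal V}](e)=c\int_0^\infty\frac{t^{2s-1}(t^2-1)}{(1+t^2)^{1+2s}}I(t)^2\,dt
=c\int_1^\infty\frac{t^{2s-1}(t^2-1)}{(1+t^2)^{1+2s}}\big(I(t)^2-I(1/t)^2\big)\,dt>0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{l:cross}
Let $\mathcal X_\theta=\{|x_2|<\theta|x_1|\}$. There exist $z\in(0,1/2)$ and $\theta_0\in(0,z/4)$ such that $\M[\mathbf 1_{\mathcal X_\theta}](1,z)>0$ for every $\theta\in(0,\theta_0]$.
\end{lemma}

\begin{proof}
As $\theta\to0$, the functions $(2\theta)^{-1}\mathbf 1_{\mathcal X_\theta}$ converge weakly to the measure $\mu=|x_1|\,dx_1\otimes\delta_0(x_2)$. By Lemma~\ref{l:cont}, it is enough to show that $\M[\mu](1,z)>0$ for small $z>0$.

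We write $|x_1|=x_1+2(x_1)_-$. Accordingly, the extension of $\mu$ is $x_1K(x_2,t)+H(x,t)$, where
\[
K(z,t)=\frac{c_{1,s}\,t^{2s}}{(z^2+t^2)^{\frac12+s}},\qquad H=t^{2s}J(x_1,x_2^2+t^2),\qquad J(x_1,\sigma)=\int_0^\infty\frac{2c_{2,s}\,\xi\,d\xi}{((x_1+\xi)^2+\sigma)^{1+s}} .
\]
Therefore, with all functions evaluated at $x=(1,z)$,
\[
\frac2{d_s}\M[\mu](1,z)=\int_0^\infty t^{1-2s}\Big((K+\partial_1H)^2+(\partial_zK+\partial_2H)^2-(\partial_tK+\partial_tH)^2\Big)\,dt .
\]

\step{1}{The terms which contain only $K$} By scaling, $\int_0^\infty t^{1-2s}K^2\,dt=c\,z^{-2s}$ with $c>0$. We claim that
\[
\int_0^\infty t^{1-2s}\big((\partial_zK)^2-(\partial_tK)^2\big)\,dt=0 .
\]
By homogeneity we may take $z=1$. With $\sigma=t^2$, the integral is a multiple of
\[
\int_0^\infty\frac{\sigma^{s-1}\big((1+2s)^2\sigma-(2s-\sigma)^2\big)}{(1+\sigma)^{3+2s}}\,d\sigma=(1+8s+4s^2)\mathrm B_1-4s^2\mathrm B_0-\mathrm B_2,
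\]
where $\mathrm B_j=\mathrm B(s+j,3+s-j)$ and $\mathrm B$ is Euler's Beta function. This vanishes, since $\mathrm B_2=\mathrm B_1$ and $s\mathrm B_0=(2+s)\mathrm B_1$.

\step{2}{The terms which contain $H$} At $x_1=1$ we have $J\le C(1+\sigma)^{-s}$, $|\partial_1J|\le C(1+\sigma)^{-1/2-s}$ and $|\partial_\sigma J|\le C(1+\sigma)^{-1-s}$. Thus, uniformly for $z\in(0,1/2)$,
\[
|\partial_1H|\le\frac{Ct^{2s}}{(1+t)^{1+2s}},\qquad |\partial_2H|\le\frac{Cz\,t^{2s}}{(1+t)^{2+2s}},\qquad t^{1-2s}|\partial_tH|\le\frac{C}{(1+t)^{2s}},
\]
and
\[
\big|t^{1-2s}\partial_tH-2sJ(1,z^2)\big|\le C\min\{t^2,1\}.
\]
Moreover, $K\le C/t$, $|\partial_zK|\le C/(zt)$ and $|\partial_tK|\le C/t^2$. These bounds show directly that the terms quadratic in $H$, and those containing $K\partial_1H$ or $\partial_zK\,\partial_2H$, are bounded uniformly in $z$. For the remaining term we use $\int_0^\infty\partial_tK\,dt=0$, which gives
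\[
\Big|\int_0^\infty t^{1-2s}\partial_tK\,\partial_tH\,dt\Big|\le C\int_0^\infty t^{-2}\min\{t^2,1\}\,dt\le C .
\]
We conclude that $\M[\mu](1,z)\ge c\,z^{-2s}-C$, which is positive for small $z$.
\end{proof}

\end{document}
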